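\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OO}{\mathcal O}\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\cN}{\mathcal N}\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}\newcommand{\cH}{\mathcal H}\newcommand{\ee}{\mathbf e}
\newcommand{\NL}{\mathrm{NL}}\newcommand{\VW}{\mathrm{VW}}\newcommand{\Th}{\mathrm{Th}}
\newcommand{\vir}{\mathrm{vir}}\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}\newcommand{\ch}{\operatorname{ch}}
\newcommand{\codim}{\operatorname{codim}}\newcommand{\Tot}{\operatorname{Tot}}
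\newcommand{\erfc}{\operatorname{erfc}}
\title[Sheaves on quadric sections of the quintic]{Sheaves on quadric sections of the quintic.\\ Mock modularity of Donaldson--Thomas invariants in class $2H$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
S-duality predicts that the Donaldson--Thomas invariants of two-dimensional sheaves of class $2H$ on a quintic threefold form a mock modular vector with ten components, and it prescribes the completion. We prove the prediction, in every point charge, for the five components without strictly semistable sheaves. After twisting by gerbes only three kinds of support contribute. Smooth surfaces give a theta integral, pairs of hyperplane sections give a meromorphic Jacobi form, and double hyperplane sections give Vafa--Witten invariants. The poles of the Jacobi form produce the predicted completion.
\end{abstract}
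\maketitle\tableofcontents

\section{Introduction}
Let $X\subset\PP^4$ be a smooth quintic threefold with hyperplane class $H$. The Donaldson--Thomas invariants of two-dimensional sheaves of divisor class $rH$ should be the coefficients of a modular form when $r=1$, and of a mock modular form when $r>1$. In class $H$, Sheshmani matched nine coefficients with the series of Gaiotto, Strominger and Yin \cite[Theorem~1.1]{II}, and then all of them \cite{III}. This paper treats the class $2H$. A quadric section of $X$ can have irrational singularities, split into two components, or be nonreduced.

\subsection{The invariants}
For a sheaf $F$ of rank zero with $\ch_1(F)=rH$ put $d=H\ch_2(F)$ and
\[
 \mu=-d-\frac{5r^2}2\pmod{5r},\qquad x=\frac{d^2}{10r}-\ch_3(F)-\frac{25r}{12}.
\]
The Joyce--Song invariant $\overline\Omega$ depends only on $(r,\mu,x)$. As in \cite{II}, set
\[
 h_{r,\mu}(\tau)=\sum_x\overline\Omega(r,\mu,x)\,q^x,\qquad q=\ee(\tau),\quad\ee(t)=e^{2\pi it}.
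\]
For $r=1$ the number $d$ lies in $\frac12+\ZZ$. Hence for $r=2$ and even $\mu$ every slope-semistable sheaf is stable, and the coefficients of $h_{2,\mu}$ are degrees of virtual cycles. These residues include the neutral one, which contains the structure sheaves of quadric sections.

\subsection{The completed series}
With $y=\operatorname{Im}\tau$ and $j\in\ZZ/10$, put
\[
 R_j(\tau)=\frac1{4\pi}\sum_{n\equiv j\ (10)}
 \Bigl(\sqrt{5/y}\;e^{-\pi n^2y/5}-\pi|n|\erfc\bigl(|n|\sqrt{\pi y/5}\bigr)\Bigr)q^{-n^2/20}.
\]
This is the nonholomorphic term which completes the class number series $G^{(5)}_j$ of \cite[\S2.5]{AFKP}.

\begin{theorem}\label{thm:main}
There is a unique vector $(f_\mu)_{\mu\in\ZZ/10}$ of holomorphic functions on the upper half-plane, with at most a pole at the cusp, having the following two properties.
\begin{enumerate}
\item For every even $\mu$ one has $h_{2,\mu}=f_\mu$.
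\item The completion
\[
 \widehat f_\mu=f_\mu+(-1)^{\mu+5}\sum_{a\bmod5}R_{\mu-2a+5}\,h_{1,a}\,h_{1,\mu-a}
\]
satisfies
\begin{align*}
 \widehat f_\mu(\tau+1)&=\ee\bigl(\mu^2/20-35/6\bigr)\,\widehat f_\mu(\tau),\\
 \widehat f_\mu(-1/\tau)&=\frac{(-i\tau)^{-3/2}}{\sqrt{10}}\sum_{\nu\bmod10}\ee(-\mu\nu/10)\,\widehat f_\nu(\tau).
\end{align*}
\end{enumerate}
\end{theorem}
In particular the five even series converge, and their completions transform among themselves under $\Gamma_0(4)$. The theorem proves \cite[Conjecture~6.5]{II} for $r=2$ in these five residues. It does not settle the whole conjecture. We do not identify the odd components $f_\mu$ with Joyce--Song invariants, because our twisted virtual cycle requires stability. The case $r\ge3$ also remains open.

\subsection{Earlier work}
The completion was predicted in \cite{ABMP}. Alexandrov, Feyzbakhsh, Klemm and Pioline tested it on finitely many coefficients for two other threefolds \cite{AFKP}, and Hecht studies the quintic in class $2H$ through the topological string \cite{Hecht}.

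The approach by Noether--Lefschetz theory is a suggestion of Maulik, described in \cite[\S6]{FT}. It was used for K3 fibrations in \cite{GS}. The proof for class $H$ in \cite{III} computes Behrend weights at each type of ADE point. We avoid such computations by a dimension argument in the spirit of Ng\^o's support theorem \cite{Ngo}, applied to Schnell's extended Hodge loci \cite{Schnell}. Our boundary term is a higher-dimensional analogue of Garc\'ia's \cite{Garcia}. The passage from a double pole to a mock modular form is that of \cite{DMZ}.

Double surfaces require the rank two formula of Vafa and Witten \cite{VW,TT} for a quintic surface. Its monopole part is proved in \cite{AKL}, and its instanton part was formulated mathematically in \cite{GK}. We prove the case we need by first making the Higgs twist more positive, a device which Maulik and Shen use on curves \cite{MS}.

\subsection{Plan of the paper}
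Section~\ref{sec:supports} bounds the loci on which the geometric genus of the support drops. Section~\ref{sec:twisted} expresses each invariant through a cycle in the bundle with fibers $H^2(\OO_T)$. Section~\ref{sec:theta} integrates the Kudla--Millson form in the presence of singular fibers. Sections~\ref{sec:pairs} and~\ref{sec:double} treat reducible and double surfaces. Section~\ref{sec:final} adds the three contributions.

\section{Supports and their Hodge cycles}\label{sec:supports}
\subsection{Three families of surfaces}
By deformation invariance we take $X=V(f_5)$ very general. All hyperplane sections then have at most ADE singularities \cite[proof of Proposition~14.3]{II}. We use the following families $T_b$, $b\in B$.

(A) The linear systems $P_1=|H|$ and $P_2=|2H|$, of dimensions $4$ and $14$.

(B) Let $S$ be a very general hyperplane section, so that $\Pic S=\ZZ K$ with $K=K_S=H$. For odd $\ell>0$ put $L=K^\ell$ and $\cA_\ell=H^0(S,L^2)$. The surface $T_b$ is $t^2=b$ in $\Tot L$.

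(C) Embed $P_1$ in $P_2$ as the double hyperplanes. Let the orbifold $\cP$ be the weighted blowup of $P_2\times\mathbb A^1$ along $P_1\times0$, with weight two on the normal directions in $P_2$ and weight one on $\mathbb A^1$. Locally choose linear coordinates $(t,x)$ on $\PP^4$, depending on $T_0\in P_1$, with $T_0=X\cap\{t=0\}$. Then $\cP$ has coordinates $(T_0,b,\lambda_1,\lambda_2)$, $(b,\lambda_2)\ne0$, modulo $\CC^*$ with weights $(0,2,-1,1)$. The blowdown is $(t^2-\lambda_1^2b(x),\lambda_1\lambda_2)$. Over $\cP$ take the surfaces
\[
 t^2=b(x)\quad\text{in the threefolds}\quad f_5(\lambda_1t,x)=0.
\]
They glue, since they arise from the elementary transformation of $\PP^4$ along the hyperplane of $T_0$ over the exceptional divisor. The central fiber of $\cP$ is the union of
\[
 \widetilde P=\{\lambda_2=0\}\quad\text{and}\quad P'=\{\lambda_1=0\}.
\]
The surfaces over $\widetilde P$ are reduced. Those over $P'$ are double covers in $\Tot K_{T_0}$, as in (B) with $\ell=1$. Let $\cP^\circ$ be a chart $\{(T_0,b,\lambda_1)\}$ with $T_0$ smooth. There the threefolds are smooth along the surfaces.

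In all these families $H^1(\OO_T)=0$, and the spaces $H^2(\OO_T)$ form a vector bundle $E$. For a resolution $\nu:\widetilde T\to T_{\rm red}$ put
\[
 \delta(T)=h^2(\OO_T)-h^2(\OO_{\widetilde T}).
\]
For irreducible $Z\subset B$, let $\delta(Z)$ be its generic value.

\begin{lemma}\label{lem:delta}
Let $Y$ be a threefold with canonical Gorenstein singularities. Let $B$ be a smooth family of projective Cartier divisors whose tangent spaces surject onto $H^0(N)$, where $N=\OO_T(T)$. Let $Z\subset B$ be irreducible, with reduced general member $T$. Suppose $\omega_Y^{-1}|_T=\OO_T(j)$ with $j\ge0$ and $\OO_T(1)$ ample and generated. Then $\codim Z\ge\delta(T)$. The inequality is strict if $Y$ is smooth, $T$ is singular, $N$ is generated and $j\ge3$.
\end{lemma}
\begin{proof}
Define the ideal $\mathfrak a$ by $\mathfrak a\omega_T=\nu_*\omega_{\widetilde T}$. Over an open part of $Z$ there is a simultaneous resolution. The normal field of a tangent vector to $Z$ is obtained by pulling back a local generator of $\omega_Y$ to this resolution and contracting with a lift of the vector. It is therefore a section of $\mathfrak aN$. Multiplication by a general $g\in H^0(\OO_T(j))$ gives an injection
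\[
 H^0(\omega_T)/H^0(\mathfrak a\omega_T)\longrightarrow H^0(N)/H^0(\mathfrak aN).
\]
Its source has dimension $\delta(T)$, which proves the inequality.

Suppose equality holds under the further hypotheses. The injection is then onto, so $g$ has no zero on $V(\mathfrak a)$. Thus $V(\mathfrak a)$ is finite and $T$ is normal. Moreover the tangent vectors fill $H^0(\mathfrak aN)$. These sections generate $\mathfrak aN=\nu_*\omega_{\widetilde T}(j)$, by Kawamata--Viehweg vanishing and Mumford regularity.

Take a singular point, with reduced normal crossing exceptional divisor $D$ and $\mathfrak m\OO_{\widetilde T}=\OO(-M)$. Write $\omega=\omega_{\widetilde T}$. In coordinates centered at the point, the contraction is a combination of the forms $dx_i\wedge dx_k$, which lie in $\omega(D-2M)$. Hence $\nu_*\omega=\nu_*\omega(D-2M)$ locally. For general $u,v\in\mathfrak m$, push forward the Koszul sequence
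\[
 0\to\omega(D)\to\omega(D-M)^{\oplus2}\to\omega(D-2M)\to0 .
\]
Since $R^1\nu_*\omega(D)=H^1(\omega_D)=\CC$ and $M\ge D$, the quotient $\nu_*\omega/(u,v)\nu_*\omega$ has length at most one. So $\nu_*\omega$ is cyclic over $\CC\{u,v\}$. But its rank is the multiplicity of the point, which is at least two.
\end{proof}

\begin{proposition}\label{prop:strata}
Let $B$ be $P_1$, $P_2$, $\widetilde P$, $\cP^\circ$, or $\cA_\ell$ with $\ell\ge5$. Every irreducible closed $Z\subsetneq B$ satisfies $\codim Z>\delta(Z)$, with two exceptions in class $2H$. Equality holds for the loci of quadrics of rank at most two and of rank one, where $\delta=6$ and $\delta=10$.
\end{proposition}
\begin{proof}
On $P_1$ we have $\delta=0$. On $\cA_\ell\setminus0$ apply the lemma with $j=\ell-1$, after adding the translations of $t$. At the origin $h^0(L^2)>h^0(KL)=\delta$.

For $P_2$, consider all pairs consisting of a quadric $Y$ and a quintic. Fix $Y$ and vary the quintic. If $Y$ has rank five the lemma gives strict inequality. If it has rank three or four we get the weak inequality, and the rank condition adds to the codimension. These bounds on the loci $\{\delta\ge i\}$ pass to a general $X$. In ranks two and one the reduced components are ADE quintic surfaces, so $\delta$ has the stated constant values. Finally, inside the divisor $\lambda_1=0$ use the weak inequality for $Y=\Tot K_{T_0}$.
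\end{proof}

We call three strata \emph{principal}: the smooth surfaces, the transverse unions $T_1\cup_CT_2$ of two smooth quintic surfaces, and the doubles of smooth hyperplane sections. The second is denoted $\Sigma$. In $P_1$ and in $\cA_\ell$, $\ell\ge5$, only the first is called principal.

\subsection{Hodge cycles}
On a smooth member let $\Lambda$ be the orthogonal complement of $H$, or of $H^2(S)$ in case (B). It is an even lattice, of signature $(2p,*)$ say. We write $\bar\gamma\in\Lambda^\vee$ for the projection of an integral class $\gamma$. For $|rH|$ the lattice is $\Lambda_r$, and the coset of $\bar\gamma$ is labelled by $\mu=-\gamma H$.

A vector of smooth functions indexed by $\Lambda^\vee/\Lambda$ is \emph{modular for $\Lambda$} if
\begin{align*}
 g_\lambda(\tau+1)&=\ee(-\lambda^2/2)\,g_\lambda(\tau),\\
 g_\lambda(-1/\tau)&=\frac{(-1)^p(-i\tau)^{\operatorname{rk}\Lambda/2}}{|\Lambda^\vee/\Lambda|^{1/2}}
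 \sum_{\lambda'}\ee(\lambda\cdot\lambda')\,g_{\lambda'}(\tau).
\end{align*}
As for theta series, a tensor product of such vectors is modular for the orthogonal sum. Summing over cosets gives a vector modular for an even overlattice.

Call $(b,\beta)\in E$ \emph{rational} if $\nu^*\beta$ is the $(0,2)$-part of a rational class on $\widetilde T_b$. Over a stratum $Z$ the rational points lie in countably many analytic sets of dimension $\dim Z+\delta(Z)$. In case (B), $E=H^2(\OO_S)\oplus H^2(L^{-1})$, and the first coordinate of a rational point takes only countably many values. We fix it and write $E$ for the second summand. Thus $E$ always has rank $p$.

We use Schnell's theorem \cite{Schnell} in the following form. Consider a projective family of surfaces with smooth total space. On pairs $(b,\gamma)$ with $T_b$ smooth, $\gamma\in\Lambda^\vee$ and $|\gamma^2|$ bounded, the map $(b,\gamma)\mapsto\gamma^{0,2}$ extends to a finite holomorphic map from a normal analytic space to $E$. Here the lowest Hodge piece in his statement is $\pi_*\omega=E^\vee$ \cite{Kollar}. Our families are locally pulled back from such families, namely the universal complete intersection and the universal double cover. Hence the classes $\gamma\in\Lambda+\lambda$ with $-\gamma^2/2=m$ define a closed analytic cycle $\cH_{m,\lambda}\subset E$ of dimension $\dim B$.

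\begin{lemma}\label{lem:limit}
Let $\mathcal Y$ be a smooth threefold, projective over a small disk. If $\beta\in H^2(\OO_{\mathcal Y})$ is on the general fiber the $(0,2)$-part of a flat, monodromy-invariant rational class, then $\beta$ comes from $H^2(\mathcal Y,\QQ)$. In particular all points of $\cH_{m,\lambda}$ are rational.
\end{lemma}
\begin{proof}
The class extends to $\mathcal Y$ by the local invariant cycle theorem. Its $(0,2)$-part equals $\beta$ because $R^2\pi_*\OO_{\mathcal Y}$ is locally free. For the last assertion, approach the point by a disk in Schnell's space and resolve the total space.
\end{proof}

\section{Twisted sheaves}\label{sec:twisted}
For $\xi=(b,\beta)\in E$, the cocycle $\exp(2\pi i\beta)$ defines an analytic gerbe on $T_b$ with a topological trivialization. Twisted sheaves therefore have rational Chern characters, and slope stability has its usual meaning. On a smooth surface, $\beta$-twisted line bundles correspond to the integral classes $\gamma$ with $\gamma^{0,2}=\beta$.

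Let $N_\xi$ be the set of stable $\beta$-twisted sheaves on $T_b$ with fundamental cycle $T_b$ and a fixed Chern character. In case (B) we fix the Chern character of the direct image on $S$. A point carrying any twisted sheaf with full support is rational, as one sees by taking the determinant on $\widetilde T_b$.

Call $\xi$ \emph{algebraic} if $\beta$ comes from $H^2(T_b,\QQ)$, or if $\xi$ is rational and lies over a principal stratum. The gerbe is then algebraic: it is torsion up to a class from $\Pic^0(C)$ or from $H^2$ of the nilradical. We use only algebraic points without strictly semistable sheaves. In class $2H$ this is guaranteed by taking $\mu$ even.

At such a point $N_\xi$ is a proper algebraic space, by \cite{Lieblich} and Langton's theorem. For nontorsion gerbes boundedness is seen directly. A stable sheaf is either a sheaf of rank two on $T_0$, where the gerbe is torsion, or an extension
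\begin{equation}\label{eq:ext}
 0\to L'\otimes I_{Z'}\to F\to L''\otimes I_{Z''}\to0
\end{equation}
of rank one sheaves on smooth components. Stability bounds the degrees of $L'$ and $L''$. The Hodge index theorem and $\ch_3(F)$ then bound their classes and the lengths of $Z'$ and $Z''$.

\begin{proposition}\label{prop:moduli}
Let $B$ be $P_r$, $\cA_\ell$ or $\cP^\circ$, and let $\xi$ be algebraic. In the moduli of simple twisted sheaves there is a Hausdorff analytic neighborhood $\cN$ of $N_\xi$, proper over a neighborhood of $\xi$ in $E$, with fiber $N_\xi$. It carries a virtual class in Borel--Moore homology, of complex dimension $\dim B$ and compatible with base change. The same holds around a compact moduli space lying over the zero section.
\end{proposition}
\begin{proof}
\emph{Local moduli.} Three affine open sets cover $T_b$, so $\beta$ is represented by one function on their intersection. Extending such functions gives an affine space $\mathsf H$ of gerbes on a neighborhood of $T_b$ in $\PP^4$, or in $\Tot L$. We choose it to map isomorphically to the nearby spaces $H^2(\OO_T)$.

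On a compact neighborhood with smooth boundary, represent $F$ by a curved superconnection $\mathbb A$ \cite{Block}. The complex of $(0,*)$-forms with values in its endomorphisms is elliptic. Near the boundary, where $F=0$, it is contracted by a bundle map. It therefore has a contraction $h$ onto its finite-dimensional cohomology, bounded in every Sobolev norm. For $a_0\in\Ext^1$ and a change $\beta'$ of the twist, Kuranishi's equation
\[
 a=a_0+h(\beta'-a^2)
\]
has a unique small solution, holomorphic in $(a_0,\beta')$. On the analytic germ where the cohomological part of $\beta'-a^2$ vanishes, $\mathbb A+a$ has the new curvature. Local conjugation to a holomorphic complex \cite{Block,BSW} gives a formally versal flat family. This is the construction of \cite{Wei} with a curvature term.

For two sheaves with the same twist $R\mathcal Hom$ is untwisted, so relative Ext sheaves are coherent. Versality, its openness, and representability for simple sheaves then follow as in \cite{KO}. Take the closed subspace where the sheaf lies on the threefold and has determinant divisor $T_b$. By Cramer's rule and purity the equation of $T_b$ annihilates the family, so this space does not depend on $\mathsf H$. Distinct stable sheaves have disjoint neighborhoods, by semicontinuity of Hom. Compactness of $N_\xi$ now gives $\cN$.

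\emph{Obstructions.} Extend the gerbe to the formal neighborhood of the surfaces in the threefolds. Locally use $\mathsf H$. Globally pull back to an affine Jouanolou bundle over $B$, where the surjections $H^2(\OO_{(k+1)T})\to H^2(\OO_{kT})$ split. Relative to $E$, deformations of modules have the usual obstruction theory $\tau^{[1,2]}R\pi_*R\mathcal Hom(F,F)$. It is perfect, since $\Ext^0=\CC$, while $\Ext^3$ is $\CC$ in the Calabi--Yau cases and zero for $\ell>1$. Fixing the divisor imposes $h^0(N)$ equations. The relative virtual dimension is $-h^2(\OO_T)$, as required. Two extensions of the gerbe are joined by a line, so they give the same class.
\end{proof}

\begin{lemma}\label{lem:disk}
Let $\xi(t)$ be a holomorphic disk with $\xi(0)$ algebraic. Suppose that for $t\ne0$ the points $\xi(t)$ are rational and lie over one principal stratum. For all small $t$ outside a countable set, the fiber of $\cN$ over $\xi(t)$ is the whole of $N_{\xi(t)}$.
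\end{lemma}
\begin{proof}
Outside a countable set of $t$, a rational class on a component whose $(0,2)$-part is $\beta(t)$ keeps this property along the disk. Its monodromy orbit is finite, by the Hodge index theorem. After a finite base change, Lemma~\ref{lem:limit} makes the gerbe torsion on a resolution of each family of components. It is then algebraic over $\CC\{t\}$. In particular the twisted line bundles on the components extend over $t=0$ to flat families with pure limits.

An unstable sheaf in the fiber of $\cN$ maps nontrivially to such a line bundle, of slope at most its own. For each of these countably many families the condition is closed analytic, and it fails on $N_{\xi(0)}$. By properness it holds only over a discrete set of $t$. So the fiber is an open and closed subset of $N_{\xi(t)}$.

The stable sheaves of rank one or two on a smooth component are parametrized by a scheme of finite type over $\CC\{t\}[t^{-1}]$. So are the stable extensions \eqref{eq:ext}, since the relative Ext sheaves are coherent on products of relative Hilbert schemes. Hence finitely many multisections meet all components of $N_{\xi(t)}$, and each extends to a coherent twisted sheaf over a ramified disk. Saturate it in codimension two to make the limit pure.

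Now apply Langton's modifications \cite[Theorem~2.B.1]{HL}. If they did not terminate, they would produce a formal flat destabilizing quotient of rank one on one component. The pairs consisting of such a simple sheaf and a map to it form an analytic space. Artin approximation would make the quotient convergent, contrary to generic stability. Thus the limit can be taken in $N_{\xi(0)}$, and the multisection lies in $\cN$ for small $t$.
\end{proof}

A \emph{principal component} is the closure of an irreducible family of rational points of dimension $\dim B$ over a principal stratum. By Schnell's theorem, applied to $T$, to $T_1\sqcup T_2$ and to $T_0$, those carrying sheaves of the fixed character form a locally finite family of analytic sets.

\begin{theorem}\label{thm:cycle}
Let $B$ be $P_r$, $\cP^\circ$, or $\cA_\ell$ with $\ell\ge5$. There is a cycle $\cL\subset E$, a sum of principal components, whose germ at each algebraic point is the pushforward of $[\cN]^\vir$. On $P_r$ its intersection number with the zero section is the Donaldson--Thomas invariant.
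\end{theorem}
\begin{proof}
The image of $\cN$ is analytic and consists of rational points. By Proposition~\ref{prop:strata} it has dimension at most $\dim B$, and its components of that dimension are principal. The pushforward is thus a sum of their branches. By Lemma~\ref{lem:disk}, the multiplicity of a branch equals the multiplicity computed at a very general nearby point $\xi'$ from the entire space $N_{\xi'}$. The same lemma, for disks centered over the principal stratum, shows that this number is constant along the component. The last assertion is base change to the zero section.
\end{proof}

Over the smooth stratum, the moduli space is the relative Hilbert scheme of $n$ points over the section $\gamma^{0,2}$. Its obstruction bundle has class $R\Gamma(N)-R\operatorname{Hom}_T(I_Z,I_Z\otimes N)$. Carlsson and Okounkov \cite{CO} show that the top Chern numbers of these classes have generating series
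\begin{equation}\label{eq:CO}
 \prod_{m\ge1}(1-q^m)^{-c},\qquad c=c_2(T)+N(N-K_T).
\end{equation}
For $|H|$ and $|2H|$ we have $c=55$ and $c=140$. Riemann--Roch gives $x=-\bar\gamma^2/2+n-c/24$.

\section{Theta integrals}\label{sec:theta}
In this section $B$ is $P_1$, or $\widetilde P$, or a $\PP^p$ mapped to $[\cA_\ell/\CC^*]$ by general quadratic forms, with $\ell\ge5$. Thus $B$ is compact of dimension $p$, its surfaces are reduced, and Proposition~\ref{prop:strata} holds for it. On $\widetilde P$ we work invariantly in orbifold charts. Intersecting with the zero section, put
\[
 \NL^B_\lambda=\sum_m(\cH_{m,\lambda}\cdot B)\,q^m .
\]

\begin{theorem}\label{thm:theta}
For $B=P_1$ and $B=\PP^p$, the series $\NL^B$ has no negative exponents and is modular for $\Lambda$. On a finite cover of $P_1$ the same holds for the lattice $\Lambda_1(2)$.
\end{theorem}
By Theorem~\ref{thm:cycle} and \eqref{eq:CO},
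\begin{equation}\label{eq:rankone}
 \NL^{P_1}=\eta^{55}h_1 ,
\end{equation}
so we recover the modularity proved in \cite{III}. The constructions below will also be used on $\widetilde P$.

\subsection{The Thom form}
Let $V\subset\Lambda_\RR$ be a smooth family of maximal positive subspaces, with oriented orthonormal frame $u_i$, and let $s$ be a section of $V$. Split a flat class as $\gamma=\gamma^++\gamma^-$. Put $v=\gamma^+-s$ and $\sigma=1/(8\pi y)$, and let $\Delta$ be the Euclidean Laplacian in the variable $\gamma^-$. The pullback of the Mathai--Quillen form is
\begin{equation}\label{eq:Thom}
 \Th(\gamma)=(2y)^pe^{-2\pi y|v|^2}\;e^{-\sigma\Delta}
 \bigwedge_{i=1}^{2p}\Bigl(du_i\cdot\gamma^--(\nabla s)_i+v_i\frac{dy}{2y}\Bigr).
\end{equation}
It is closed, also in the variable $y$. As $y\to\infty$ it concentrates on the zeros of $v$. For $s=0$ and fixed $y$ it is the Kudla--Millson form \cite{Branchereau}. The form
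\[
 \Theta_\lambda=\sum_{\gamma\in\Lambda+\lambda}\Th(\gamma)\,q^{-\gamma^2/2}
\]
is then modular for $\Lambda$ at every point of the base \cite{KM}.

\subsection{Singular fibers}
Let $U\subset B$ be the locus of ADE surfaces. On a finite normal cover of $U$, the lattices $\Lambda$ extend as a variation of Hodge structure. We work on this cover and divide integrals by its degree.

Choose a Whitney stratification of $B\setminus U$, with retractions $\rho_Z$ of neighborhoods of the strata satisfying $\rho_Z\rho_{Z'}=\rho_Z$. We take the cohomology to be a variation of mixed Hodge structure on each stratum, and shrink $\Sigma$ to a stratum. For $b$ near $Z$ there is a generization map $H^2(T_{\rho_Zb})\to H^2(T_b)$ preserving the cup product. All classes below are orthogonal to $H$, or to $H^2(S)$.

Let $W_b\subset H^2(T_b,\RR)$ be the real part of $F^2$. It is positive definite of rank $2(p-\delta)$. Taking $(0,2)$-parts identifies it with a quotient of $E_b$, and with $E_b$ itself on $U$. Write $a^+$ for the projection to $W_b$, and put $\|a\|^2=2(a^+)^2-a^2$. On $U$ this is the Hodge norm.

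\begin{lemma}\label{lem:cont}
Let $b_i\to b$, and let $a\in H^2(T_b,\RR)$ have generizations $a_i$. Then $\limsup\|a_i\|^2\le\|a\|^2$. In particular $\|\cdot\|$ is a seminorm. If $a\in W_b$, then $\|a_i-a_i^+\|\to0$, and $s(b_i)\cdot a_i^+\to s(b)\cdot a$ for every continuous section $s$ of $E$.
\end{lemma}
\begin{proof}
Represent $a$ by a smooth closed form $\alpha$ on an ambient neighborhood of $T_b$. Then $|a_i^+|$ is the maximum of $\int\alpha\wedge\operatorname{Re}\omega_i$ over holomorphic forms on $\widetilde T_{b_i}$ with $\int(\operatorname{Re}\omega_i)^2=1$. Such forms are bounded in the bundle $E^\vee$, so a subsequence converges to some $\omega$. By Fatou's lemma $\omega$ has norm at most one, and hence is holomorphic on $\widetilde T_b$.

Small neighborhoods of the singular locus have uniformly small volume in $T_{b_i}$. By Cauchy--Schwarz, the integrals of $\omega_i$ against any smooth ambient form therefore converge. This proves the first assertion.

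If $a\in W_b$, it follows that $\|a_i-a_i^+\|^2=(a_i^+)^2-a^2\to0$. The equality case of Cauchy--Schwarz then shows that the forms representing $a_i^+$ converge in $E^\vee$ to the one representing $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
\emph{1. A gap near the singular strata.} Fix $m_0$, and consider only classes with $m=-\gamma^2/2\le m_0$. Choose a small general smooth section $s$ of $E$. It meets the cycles $\cH_{m,\lambda}$ only over smooth surfaces, and only for $m\ge0$. On each stratum it is transverse, as a section of $W$, to the countably many sections defined by $H_2(T_b,\QQ)$. On a stratum $Z\ne\Sigma$ we have
\begin{equation}\label{eq:room}
 \dim_\RR Z\le\operatorname{rk}W-2,
\end{equation}
so $s$ meets none of them.

We claim that $|\gamma^+-s|$ is bounded away from zero near each $b\in Z$. Otherwise there are $b_i\to b$ and $\gamma_i$ with $|\gamma_i^+-s(b_i)|\to0$. The Hodge norms of the $\gamma_i$ are bounded. By Lemma~\ref{lem:cont} their pairings with $H^2(T_b,\ZZ)$ are bounded, hence constant along a subsequence. The same lemma shows that this rational functional restricts to $s(b)$ on $W_b$, a contradiction.

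The argument also applies on $\Sigma$, except at finitely many points $b_j$. These are the points where $s$ meets the Hodge cycles of $T_1\sqcup T_2$ with total exponent at most $m_0$.

\emph{2. Straightening.} Given $\varepsilon>0$, we construct a pair $(W',s')$ on each stratum, and finally on $U$. The space $W'$ is the graph of a map $W\to W^\perp$ of norm less than $\varepsilon$ for $\|\cdot\|$. The functional $s'$ on $W'$ is within $\varepsilon$ of $s$. We require that, for $b$ close to a lower stratum $Z$,
\begin{equation}\label{eq:control}
 W'_b\supset W'_{\rho_Zb},\qquad s'(b)|_{W'_{\rho_Zb}}=s'(\rho_Zb).
\end{equation}
Suppose the pairs on the lower strata have been chosen with much smaller errors. In a thin neighborhood of $Z$ take
\begin{equation}\label{eq:local}
 W'_{\rho_Zb}\oplus\bigl(W_b\cap(W'_{\rho_Zb})^\perp\bigr),\qquad s'(\rho_Zb)\oplus s(b).
\end{equation}
By Lemma~\ref{lem:cont} its error is less than $\varepsilon$. It satisfies \eqref{eq:control} for $Z$ and the strata below $Z$. In graph coordinates the conditions \eqref{eq:control} are affine. We may therefore start with $(W,s)$ and interpolate to the pairs \eqref{eq:local} in order of increasing $\dim Z$.

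\emph{3. Integration.} On $U$ use $V=W'$ in \eqref{eq:Thom}. Move along a path from $(y,0)$ to $(\infty,s')$. Near $Z\ne\Sigma$, choose the first $2(p-\delta)$ frame vectors to be pulled back from $Z$. The corresponding factors of \eqref{eq:Thom} involve only one-forms from $Z$ and from the path. By \eqref{eq:room}, $\Th(\gamma)$ vanishes identically near $Z$.

When $\Sigma$ is absent, all forms thus have compact support in $U$. The integral $\int\Theta$ is modular. By Stokes' theorem its coefficients are independent of $y$, and for $m\le m_0$ they count the zeros of $\gamma^+-s'$. For small $\varepsilon$, the gap keeps the zeros in a compact subset of $U$ during the linear homotopy from $(W,s)$ to $(W',s')$. The count is therefore $\cH_{m,\lambda}\cdot s$.

For every $m_0$ we have found a holomorphic modular form agreeing with $\NL^B$ up to order $m_0$. The space of such forms is finite-dimensional, which proves the theorem. The proof is unchanged for $\Lambda_1(2)$, on a cover where its discriminant group is constant.
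\end{proof}

\section{Two surfaces meeting along a curve}\label{sec:pairs}
At a point $T=T_1\cup_CT_2$ of $\Sigma$, the curve $C$ is a plane quintic of genus six, and the normal space to $\Sigma$ is $H^0(K_C)$. Let $J=\Pic^0(C)$. With $\zeta=\ee(z)$ and $\partial=\zeta\partial_\zeta$ put
\begin{gather*}
 \vartheta=\sum_{n\in\ZZ}q^{n^2/2}\zeta^n,\\
 \phi=\vartheta^{10}(\partial^2\log\vartheta)^6,\qquad
 \widehat\phi=\vartheta^{10}\Bigl(\partial^2\log\vartheta-\frac1{4\pi y}\Bigr)^6 .
\end{gather*}
For such a function let $\phi_k=q^{-k^2/20}[\zeta^k]\phi$, expanding on $|\zeta|=1$. Set
\[
 \langle\phi\rangle_\mu=\frac12\sum_{a\bmod5}\NL^{P_1}_a\,\NL^{P_1}_{\mu-a}\,\phi_k,
 \qquad k\equiv\mu-2a\ (10),\quad-5<k\le5 .
\]

\subsection{The sheaves}
\begin{proposition}\label{prop:pairs}
For even $\mu$, the components of $\cL$ over $\Sigma$ contribute $\eta^{-140}\langle\phi\rangle_\mu$ to the generating series of intersection numbers with the zero section. This holds on $P_2$ and on $\widetilde P$.
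\end{proposition}
\begin{proof}
Let $\xi$ be very general on such a component. The pure quotients of a sheaf $F$ on the $T_i$ have hulls $L_i$, of classes $\gamma_i$. The integer $k=(\gamma_1-\gamma_2)H$ is even, since $\mu=-(\gamma_1+\gamma_2)H$. Comparison of slopes shows that $F$ is stable exactly when it is invertible at the generic point of $C$ and $|k|<5$.

The gluing is then a rational section of the untwisted bundle $L_1L_2^{-1}|_C$, with divisor $\sum n_oo$. This bundle is very general in $\Pic^k(C)$, because $\beta$ can move in $H^1(\OO_C)$. Since $\mathcal Aut(F)=\OO_T^*$, the sheaf amounts to the list of its noninvertible stalks, subject to $\sum n_oo\sim L_1L_2^{-1}|_C$.

Near $o\in C$ write $T$ as $x_1x_2=0$. The stalk is a submodule, of finite colength $l_o$, of $(x_1,x_3^{|n_o|})$ or of $(x_2,x_3^{|n_o|})$, according to the sign of $n_o$. Off $C$ it is an ideal of colength $l_o$. Riemann--Roch gives
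\begin{equation}\label{eq:exponent}
 x+\frac{140}{24}=-\frac{\bar\gamma_1^2+\bar\gamma_2^2}2-\frac{k^2}{20}+\sum_o\Bigl(l_o+\frac{|n_o|}2\Bigr).
\end{equation}

\emph{1. The moduli space lies over $\Sigma$ as a scheme.} Take a deformation over an Artin ring, and let $\mathfrak j$ be the pulled-back ideal of $\Sigma$. By Nakayama's lemma we may assume $\mathfrak m\mathfrak j=0$. The support is locally $x_1x_2=\omega(x_3)$ with $\omega\in\mathfrak j\otimes H^0(K_C)$.

On a punctured neighborhood of $o$ the sheaf is a line bundle, with transition function $g$ say. The pushforward of its first Chern class extends across $o$, as $\ch_2(F)-\ch_2(\OO_T)\in H^2_T(\Omega_X^2)$. Hence the residue at $o$ of $d\log g\wedge x_1dx_2$ vanishes. This form equals
\[
 \bigl(x_1\omega'\,\partial_1\log g+\omega\,\partial_3\log g\bigr)\frac{dx_1\wedge dx_3}{x_1}.
\]
It is a multiple of $\mathfrak j$, so only $g$ modulo $\mathfrak m$ matters. There $g=x_3^{\pm n_o}$ on one branch and $g=1$ on the other. Thus $n_o\,\omega(o)=0$.

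Our point of $\Pic^k(C)$ is a regular value of all the maps $(o_i)\mapsto\sum n_io_i$. The points with $n_o\ne0$ therefore lie on no canonical divisor. Hence $\omega=0$ and $\mathfrak j=0$.

\emph{2. Factorization.} Deformations of the stalks with fixed support glue for exactly one infinitesimal change of $\beta$. The gluing is unique, since $H^1(\OO_T)=0$. The formal germ of $\cN$ at $F$ is consequently $\Sigma\times\prod_o\mathrm{Def}_o$, where $\mathrm{Def}_o$ deforms the stalk with fixed support.

Choose the chart $\mathsf H$ so that our component is \'etale over it. This is possible: changing the extension of $\beta$ by an element of $H^2(N^{-1})=H^0(\omega_T^2)^\vee$ adds a quadratic form on $H^0(\omega_T)$ to the derivative of the corresponding section of $E$, and a general such form is nondegenerate on $T_b\Sigma$.

A general fiber of $\cN\to\mathsf H$ has a symmetric obstruction theory, by Serre duality. Its Behrend function is the restriction of that of $\cN$, since $\dim\mathsf H=14$ is even. The dimension of $\Sigma$ is also even. By Behrend's theorem \cite{Behrend}, in the analytic form of \cite[\S1.4]{KL}, the multiplicity is the Euler characteristic of $N_\xi$ weighted by $\prod_o\nu(\mathrm{Def}_o)$.

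\emph{3. The local factor.} Off $C$ the factor is $\prod(1-q^m)^{-1}$. On $C$ we localize to monomial submodules. These correspond to pairs of partitions, the ideals on the two branches. The difference of their first parts is $n_o$. The weight in \eqref{eq:exponent} is their total size minus half the sum of the first parts.

To find the signs, extend the stalk to an equivariant sheaf $F$, invertible elsewhere, on the rigid divisor $\PP^2\cup\mathbb F_3$ in the crepant resolution of $\CC^3/\ZZ_5$ of type $\frac15(1,1,3)$. Its deformation space is $\mathrm{Def}_o$. It is a reduced isolated fixed point of the Calabi--Yau torus, because its local weight spaces are one-dimensional. By \cite[Theorem~3.4]{BF}, $\nu=(-1)^{\dim\Ext^1(F,F)}$.

Serre duality pairs the characters of the full torus without fixed points. So the parity of half of the equivariant class $\chi(F,F)$ is well defined. Computing it directly and from \eqref{eq:ext} gives
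\[
 1+\dim\Ext^1(F,F)\equiv\chi(L'',L')\equiv n_o+1\pmod2 .
\]
The local factor, with $\zeta$ recording $n_o$, is therefore
\[
 \mathsf a=\prod_{m\ge1}\frac1{(1+\zeta q^{m-1/2})(1+\zeta^{-1}q^{m-1/2})}=\frac{\prod(1-q^m)}{\vartheta}.
\]

\emph{4. The general Abel--Jacobi fiber.} Write $\log\mathsf a=\sum c_j\zeta^j$. The weighted configurations on $C$ push forward to the constructible function
\[
 \exp_*\Bigl(\sum_jc_j\zeta^j\,[j]_*1_C\Bigr)
\]
on $\Pic C$, the exponential being taken for convolution. For each factor of $\mathsf a$ this is the usual formula for symmetric powers.

MacPherson's Chern class turns convolution into the Pontryagin product. It sends $[j]_*1_C$ to $-10+j^2[C]$, and $[C]^{*6}=6!\,[J]$. The general value of the function is the coefficient of $[J]$, namely $\mathsf a^{-10}(\partial^2\log\mathsf a)^6$. The complement of $C$ has Euler characteristic $130$. The multiplicities thus have generating series $\prod(1-q^m)^{-140}\phi$.

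Each component is the inverse image of a Hodge cycle of $T_1\sqcup T_2$ under a surjection of vector bundles. Its intersection number can therefore be computed on $P_1\times P_1$, which has degree two over the closure of $\Sigma$. Together with \eqref{eq:exponent} this proves the proposition.
\end{proof}

\subsection{The boundary term of the theta integral}
\begin{proposition}\label{prop:boundary}
The series $\NL^{\widetilde P}$ converges and has no negative exponents. The vector $\NL^{\widetilde P}+\langle\phi-\widehat\phi\rangle$ is modular for $\Lambda_2$.
\end{proposition}
\begin{proof}
Perform the first two steps of the proof of Theorem~\ref{thm:theta}, and remove a thin tube around $\Sigma$. Its boundary $Y$ is a bundle of spheres $S^{11}$ over $\Sigma$. Each sphere is a circle bundle over $|K_C|=\PP^5$. A form on $Y$ is \emph{basic} if it descends to the quotient by the circle. All modifications below keep the pair $(W',s')$ coming from $\Sigma$. The Thom forms therefore vanish outside a compact part of $\Sigma$.

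\emph{1. The degeneration.} In the direction of a canonical divisor $o_1+\dots+o_{10}$, a small resolution has central fiber $T_1\cup\mathrm{Bl}_{o_1,\dots,o_{10}}T_2$. Mayer--Vietoris and the collapsing map give an isotropic sublattice $I=H^1(C,\ZZ)$ in the cohomology of the nearby surface, with
\begin{equation}\label{eq:lattice}
 I^\perp/I=\bigl\{(\gamma_1,\gamma_2,n):\ (\gamma_1-\gamma_2)H=\textstyle\sum n_a\bigr\}\big/\ZZ\,(H,-H,1,\dots,1).
\end{equation}
Here $n\in\ZZ^{10}$, and the square is $\gamma_1^2+\gamma_2^2-\sum n_a^2$. For $\gamma\in I^\perp$ the class $\gamma^{0,2}$ has a limit in $E$. Along $|K_C|$ this limit varies, up to sign and translation, as the Abel--Jacobi map $\alpha_n=\sum n_ao_a$ to $J$.

\emph{2. A model on $Y$.} A maximal positive subspace with $V\cap I^\perp=W'$ has the form
\[
 V=W'\oplus\langle u_1^+,\dots,u_{12}^+\rangle,\qquad
 u_i^\pm=(\epsilon^{-1}e_i\pm\epsilon e_i^*)/\sqrt2 .
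\]
The $e_i$ are a frame of $I_\RR$ of covolume one, and the $e_i^*$ are a dual isotropic frame orthogonal to $W'$. For $\gamma\in I^\perp$, the equation $\gamma^+=s'$ depends only on $V$ modulo $I$ and on the functional $s'$.

Near the points $b_j$ our pair is \eqref{eq:local}. At distance $r$ from $\Sigma$ it differs from the Hodge pair by $O(r^c)$, for some $c>0$, by the nilpotent orbit theorem. Norms of sections of $E^\vee$ grow at most logarithmically. A sequence of zeros approaching $b_j$ during the homotopy of Section~\ref{sec:theta} would thus have $\gamma^{0,2}\to s(b_j)$, contrary to the choice of $s$. For the same reason, the pair modulo $I$ converges near $b_j$ to a basic pair without zeros.

Attach a collar to $Y$. Along it, deform the remaining data to circle-invariant ones, using this limit near the $b_j$. The circle acts through the exponential of the monodromy logarithm, and we take the $e_i$ constant on each sphere. Then let $\epsilon\to0$, keeping $s'$ fixed as a functional modulo $I$. No zeros appear. Indeed they could lie only over the $b_j$, and they would have $\gamma\in I^\perp$ because $I$ is short. All connection forms are now basic except
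\[
 A_{ij}=de_i^*\cdot e_j^* .
\]
Let $w_i=\gamma\cdot e_i^*$ be the coordinates on $J$. Along a sphere, flatness gives
\begin{equation}\label{eq:dA}
 dw_i=\pm\sum_an_a\,o_a^*dw_i,\qquad dA_{ij}=\sum_ao_a^*(dw_i\wedge dw_j).
\end{equation}

\emph{3. The limit.} Classes outside $I^\perp$ contribute exponentially little as $\epsilon\to0$. For the others apply Poisson summation over $I$. We have $\gamma_i^+=\gamma_i^-=\epsilon w_i/\sqrt2$. Along a sphere and for $s'=0$, the factor of \eqref{eq:Thom} belonging to $u_i^+$ is
\[
 \frac\epsilon{\sqrt2}\Bigl(dw_i-\frac\epsilon{\sqrt2}\sum_jA_{ij}\gamma_j^-+\frac{\sqrt2}\epsilon\,v_i\frac{dy}{2y}\Bigr).
\]
The zero Fourier mode is a Gaussian average, of variance $2\sigma$ in $\gamma_j^-$. It cancels the part of $e^{-\sigma\Delta}$ in these variables. Only the covariance of $\gamma_j^-$ with $v_j$ survives, and it replaces a pair $dw_i\wedge dw_j$ by $-2\,d\sigma\wedge A_{ij}$. The shift $s'$ changes the nonbasic terms in these factors by $O(\epsilon^2)$.

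At fixed $y$ and $s'=0$ the zero mode is thus basic and independent of $\epsilon$, and the other modes are exponentially small. So $\int\Theta$ converges locally uniformly to a modular function $\Phi$.

By Stokes' theorem, a coefficient of $\Phi$ differs from the count of zeros by the integral of $\sum\Th(\gamma)$ over $Y$ times a path from $(y,0)$ to $(\infty,s')$. Basic forms integrate to zero. On the part of the path where $y\epsilon^2\le1$, the nonbasic terms of the nonzero modes are $O(\epsilon^2e^{-c/(y\epsilon^2)})\,dy/y$. On the remaining part, the nonbasic terms of the original sum are $O(\epsilon^2e^{-cy\epsilon^2})\,dy/y$, because there are no zeros on $Y$. The integrals of the $W'$-factors are uniformly bounded, by transversality at the $b_j$. Only the $d\sigma\wedge A$ term remains in the limit.

In that term the $W'$-factors use all directions along $\Sigma$. Their integral is $\frac12\NL^{P_1}\otimes\NL^{P_1}$ for large $m_0$, by the third step of Section~\ref{sec:theta} applied on $\Sigma$. The class $n$ then carries the weight
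\[
 \int_0^\sigma(e^{-\sigma'\Delta}\Psi)(n)\,d\sigma',\qquad
 \Psi(n)=2\int_{S^{11}}\sum_{i<j}A_{ij}\wedge\alpha_n^*\varpi^{ij}.
\]
Here $\varpi^{ij}$ is the monomial with $dw_i\wedge dw_j\wedge\varpi^{ij}=\mathrm{vol}_J$, and the sphere is oriented as the boundary of the ball.

\emph{4. Evaluation.} By \eqref{eq:dA}, the class of $dA_{ij}$ on $|K_C|$ is $\int_Cdw_i\wedge dw_j$ times the hyperplane class. This number is therefore the integral of $A_{ij}$ around the circle. By Poincar\'e's formula,
\[
 \Psi(n)=2\int_{|K_C|}\alpha_n^*\,\theta^5/5!,
\]
where $\theta$ is the theta class and we average over the orderings of the $o_a$.

Each fiber of $\operatorname{Sym}^{11}C\to\Pic^{11}C$ is a $\PP^5$, and one of them is $|K_C|+o$. Take a symplectic basis $a_j,b_j$ of $H_1(J)$ and a second copy $a'_j,b'_j$. The image of $C$ under $(1,n):J\to J\times J$ has class $\sum_j(a_j+na_j')(b_j+nb_j')$. Sum over $n\in\ZZ$ with weights $q^{n^2/2}\zeta^n$ and take the Pontryagin exponential. The result is
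\[
 \prod_{j=1}^6\bigl(1+\vartheta\,a_jb_j+\dots+\vartheta^2\partial^2\log\vartheta\;a_jb_ja_j'b_j'\bigr).
\]
Its pairing with $[\mathrm{pt}]\otimes\theta^5/5!$ is $6\vartheta^{11}(\partial^2\log\vartheta)^5$. One factor $\vartheta$ belongs to the fixed point $o$. The polynomial $\Psi$ is at most quadratic in each $n_a$, so $e^{-\sigma'\Delta}$ replaces $\partial^2\vartheta$ by $\partial^2\vartheta-2\sigma'\vartheta$. The sum of the weights is
\[
 \int_0^\sigma12\,\vartheta^{10}(\partial^2\log\vartheta-2\sigma')^5\,d\sigma'=\phi-\widehat\phi .
\]
By \eqref{eq:lattice}, $\Phi-\langle\phi-\widehat\phi\rangle$ agrees with $\NL^{\widetilde P}$ up to order $m_0$. The same computation between two finite values of $y$ shows that it is holomorphic. Two choices of $m_0$ give functions differing by a holomorphic modular form, and we conclude as before.
\end{proof}

\subsection{The double poles}
\begin{lemma}\label{lem:poles}
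The vector $\widehat\phi_k+2(-1)^{k+5}\eta^{30}R_{k+5}$, for $-5<k\le5$, is modular for the sum of $A_9(-1)$ and twelve hyperbolic planes.
\end{lemma}
\begin{proof}
The function $\widehat\phi$ is elliptic of index five and satisfies
\begin{align*}
 \widehat\phi(\tau+1,z)&=\widehat\phi(\tau,z+\tfrac12),\\
 \widehat\phi(-1/\tau,z/\tau)&=(-i\tau)^{17}\,\ee(5z^2/\tau)\,\widehat\phi(\tau,z).
\end{align*}
Take its Petersson products with the theta functions of index five, excising small disks around the poles. These products have the required transformation law. Unfolded, with $z=u+iv$, they equal
\[
 \sqrt{20/y}\;\mathrm{p.v.}\!\int_{\CC/\ZZ}\widehat\phi\,q^{-k^2/20}\zeta^{-k}\,e^{-20\pi(v+ky/10)^2/y}\,du\,dv .
\]
At the pole $z_j=\frac12+(j+\frac12)\tau$ put $w=2\pi i(z-z_j)$ and $n=k+10j+5$. Then
\[
 \widehat\phi\,q^{-k^2/20}\zeta^{-k}=c_ne^{-nw}\bigl(w^{-2}+O(1)\bigr),\qquad c_n=(-1)^k\eta^{30}q^{-n^2/20}.
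\]
Integrate first in $u$. The central strip gives $\widehat\phi_k$. Crossing the pole adds $\frac12|n|c_n\erfc(|n|\sqrt{\pi y/5})$.

The integral of $(z-z_j)^{-2}$ over a thin strip minus a small disk is $\pi$. Excising a disk instead of a strip therefore adds $-\frac{c_n}{2\pi}\sqrt{5/y}\,e^{-\pi n^2y/5}$. The sum over $j$ is the stated correction.
\end{proof}

\section{Double surfaces}\label{sec:double}
In family (B), fix $u\in H^2(S,\ZZ)$ and the twist $u^{0,2}/2$ on $S$. Consider stable twisted trace-free Higgs sheaves $\mathcal E\to\mathcal E\otimes L$ of rank two, with $c_1=u-L$ and $4c_2-c_1^2=\mathsf D$. There are no strictly semistable ones if $u\not\equiv K\pmod2$, or if $\mathsf D<0$. In these cases let $I_\ell(u,\mathsf D)$ be the localized virtual degree for the scaling action, with equivariant parameter one. For $\ell=1$ these are the Vafa--Witten invariants of \cite{TT}, in twisted form.

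Here $p=h^2(L^{-1})$ and $\operatorname{rk}\Lambda=2\kappa=55+10\ell+20\ell^2$. The exponent in \eqref{eq:CO} is $c=110-10\ell+40\ell^2$. By the Lefschetz theorem for double covers, the discriminant group is $H^2(S,\ZZ/2)$, with form $u^2/4$. Put
\[
 G^\ell_u=\prod_{m\ge1}(1-q^m)^c\sum_{\mathsf D}I_\ell(u,\mathsf D)\,q^{(\mathsf D+5\ell^2)/4}.
\]

\begin{proposition}\label{prop:VW}
The series $G^1_u$, $u\not\equiv K$, are components of a holomorphic vector which is modular for $\Lambda$, bounded at the cusp, and invariant under the isometries of $H^2(S,\ZZ)$ fixing $K$.
\end{proposition}
\begin{proof}
\emph{1. Large twist.} Let $\ell\ge5$. The equivariant pushforward of the virtual class to $\cA_\ell$ is $2^{\dim\cA_\ell}I_\ell$ times the $p$th power of the equivariant parameter. Pull it back to $\PP^p$. Theorem~\ref{thm:cycle} and \eqref{eq:CO} give
\[
 G^\ell=2^{-\dim\cA_\ell}\,\NL^{\PP^p}
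\]
wherever the left side is defined. Use this equation to define the remaining coefficients. By Theorem~\ref{thm:theta}, $G^\ell$ is modular of weight $\kappa$.

\emph{2. Fixed loci.} The locus with zero Higgs field has virtual dimension $\mathsf D-15$. It contributes only in exponents at least $(5\ell^2+15)/4$. For fixed $\mathsf D$ its contribution is a polynomial in $\ell$, by Grothendieck--Riemann--Roch.

The other fixed points are twists of $I_1\oplus I_2K^{j-\ell}$, with a nonzero map $I_1\to I_2K^j$ and $0\le j<\ell$. They have $u\equiv jK$ and exponent $n+5j(2\ell-j)/4$, where $n$ is the total colength. For $j\ge2$ one has $\Ext^2(I_1,I_2K^j)=0$. The fixed obstruction sheaf then surjects onto the trivial bundle $H^2(\OO_S)$, and the contribution vanishes.

For $j=0$ the fixed scheme and its virtual class do not depend on $\ell$. The virtual normal bundle has rank $n-p$ in weight $-1$ and rank $\dim\cA_\ell-n$ in weight $2$. Its other weights are $1$. The contribution is thus a polynomial in $\ell$ times $\varepsilon_\ell=(-1)^p2^{-\dim\cA_\ell}$. For $\ell\ge5$ we obtain
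\begin{equation}\label{eq:orders}
\begin{gathered}
 G^\ell_0=\varepsilon_\ell+O(q),\qquad G^\ell_K=O\bigl(q^{(10\ell-5)/4}\bigr),\\
 G^\ell_u=O\bigl(q^{(5\ell^2+15)/4}\bigr)\quad(u\not\equiv0,K).
\end{gathered}
\end{equation}

\emph{3. The valence formula.} The modular group permutes transitively the six lines spanned by the functions $\delta_0$, $\delta_K$ and $i^{ju^2}$, $0\le j\le3$, on $H^2(S,\ZZ/2)$. The stabilizer of the first is $\Gamma_0(4)$. The part of $G^\ell$ orthogonal to these lines has order greater than $\kappa/12$, so it vanishes.

The product of the six coefficient functions has weight $6\kappa$. By \eqref{eq:orders} its order is at least
\[
 (10\ell-5)/4+5\ell^2+15=\kappa/2 .
\]
Hence it has no zero in the upper half-plane, and all the orders are exact. This determines the coefficient of $\delta_0$:
\[
 g_\ell=\varepsilon_\ell\Bigl(\sum_{n\in\ZZ}q^{n^2}\Bigr)^{10\ell-5}\Bigl(\sum_{n\in\ZZ}(-1)^nq^{n^2}\Bigr)^{20\ell^2+60}.
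\]
Applying $\tau\mapsto-1/\tau$, with $b_2(S)=53$, gives the coefficient of the constant function:
\[
 \widetilde g_\ell=2q^{(5\ell^2+15)/4}\Bigl(\sum_{n\in\ZZ}q^{n^2/4}\Bigr)^{10\ell-5}\Bigl(\sum_{n\ge0}q^{n(n+1)/4}\Bigr)^{20\ell^2+60}.
\]
Therefore
\begin{equation}\label{eq:VW}
 G^\ell_u=\delta_0(u)\,g_\ell+\sum_{j=0}^3i^{ju^2}\,\widetilde g_\ell(\tau-j)\qquad(u\not\equiv K).
\end{equation}

\emph{4. Continuation to $\ell=1$.} Divide \eqref{eq:VW} by $\prod(1-q^m)^c$. For fixed $n$ and large $\ell$, only the loci with $j=0$ contribute to $q^n$. After division by $\varepsilon_\ell$ both sides are polynomial in $\ell$. These loci thus give the first term of \eqref{eq:VW} for every odd $\ell$. The loci with zero Higgs field then give the second term for large $\ell$. By polynomiality at fixed $\mathsf D$, they do so for all $\ell$. So \eqref{eq:VW} holds for $\ell=1$.

The quotient $g_9/g_1$ is modular for $\Gamma_0(4)$ with trivial character. Hence $g_1$ has the multiplier needed to induce a vector modular for the lattice with $\ell=1$. The components of this vector are given by \eqref{eq:VW}.
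\end{proof}

As a check, the monopole series for $\ell=1$ begins $2^{-10}(1-10q+\cdots)$, in agreement with \cite{TT,AKL}.

\section{Comparison with the predicted completion}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be even. Take the closure of $\cL\times\CC^*$ in the bundle $E$ over $\cP$. It is analytic by Schnell's theorem, and its points are rational by Lemma~\ref{lem:limit}. In $\cP$ the fiber $P_2$ is homologous to $\widetilde P+P'$. The Donaldson--Thomas invariant is therefore the sum of the intersection numbers over $\widetilde P$ and over $P'$.

By Proposition~\ref{prop:strata}, the restricted cycle over $\widetilde P$ has no component over the exceptional divisor. By \eqref{eq:CO} and Proposition~\ref{prop:pairs} it contributes
\[
 \eta^{-140}\bigl(\NL^{\widetilde P}+\langle\phi\rangle\bigr)_\mu .
\]

Over $P'$ write $E=E_0\oplus E_1$, where $E_0=H^2(\OO_{T_0})$ comes from $P_1$. Intersect the cycle with the locus where the $E_1$-coordinate vanishes, and push forward to $E_0$. The resulting class has dimension four and is supported on rational points. It is thus a sum of branches $u^{0,2}/2$, and their multiplicities can be read over a very general $T_0=S$.

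There our cycle is the one given by Theorem~\ref{thm:cycle} on $\cP^\circ$. By base change it restricts to the virtual cycle of the Higgs sheaves with $\ell=1$. The fiber of $P'$ is $\PP(1,2,\dots,2)$, on which the tenth power of the equivariant parameter has degree $2^{-10}$. Since $\dim\cA_1=10$, the multiplicity is $I_1(u,\mathsf D)$. Here $uH\equiv-\mu$ is even, so $u\not\equiv K$. Riemann--Roch gives $x+140/24=-\bar u^2/4+(\mathsf D+5)/4$.

The contribution of $P'$ is consequently $\eta^{-140}\VW_\mu$, where $\VW$ is obtained from the product of $G^1$ and the series of Theorem~\ref{thm:theta} for $\Lambda_1(2)$ by summing over the cosets of
\[
 \Lambda_1(2)\oplus H^2(S,\ZZ)^\perp\subset\Lambda_2 .
\]
By Proposition~\ref{prop:VW}, $\VW$ is modular for $\Lambda_2$.

For every $\mu$ define
\[
 f_\mu=\eta^{-140}\bigl(\NL^{\widetilde P}+\langle\phi\rangle+\VW\bigr)_\mu .
\]
We have proved that $f_\mu=h_{2,\mu}$ for even $\mu$. By \eqref{eq:rankone},
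\[
 \eta^{140}\widehat f=\bigl(\NL^{\widetilde P}+\langle\phi-\widehat\phi\rangle\bigr)
 +\bigl\langle\widehat\phi_k+2(-1)^{k+5}\eta^{30}R_{k+5}\bigr\rangle+\VW .
\]
The first term is modular for $\Lambda_2$ by Proposition~\ref{prop:boundary}. The second is modular by Lemma~\ref{lem:poles}. Indeed $\langle\,\cdot\,\rangle$ sums over the cosets of $\Lambda_1^{\oplus2}\oplus A_9(-1)$ in the primitive part of \eqref{eq:lattice}, which has the discriminant form of $\Lambda_2$.

The lattice $\Lambda_2$ has rank $137$, $p=14$ and discriminant form $\mu^2/20$. Division by $\eta^{140}$ gives the two transformation laws.

Finally, the difference of two solutions is a modular vector whose even components vanish. The even rows of the second transformation law form an invertible $5\times5$ system for its odd components. These therefore vanish as well.
\end{proof}

\end{document}
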